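\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathbin{\triangleright}}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}

\title{The Algebras between a Fixed Point Algebra and a Crossed Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact group $K$ and a discrete group $\Gamma$ act faithfully on an operator algebra $A$, and suppose that $A^K\subset A\rtimes\Gamma$ is irreducible. We find all intermediate algebras when $A$ is a unital simple $C^*$-algebra and $K$ is finite, and when $A$ is a factor with separable predual and $K$ is arbitrary. They correspond bijectively to triples $(L,\Lambda,w)$. Here $L\subset K$ and $\Lambda\subset\Gamma$ are closed subgroups with $L\Lambda=\Lambda L$ in $\Out(A)$, and $w$ is a family of unitaries which implements this relation and is a cocycle in each variable. In particular every intermediate algebra is the range of a conditional expectation. This completes the classification which Echterhoff and R{\o}rdam obtained for commuting actions with $K$ finite abelian.
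\end{abstract}

\section*{Introduction}
The Galois theory of operator algebras, begun by M.~Nakamura and Z.~Takeda \cite{NT}, has two basic theorems. The algebras between a fixed point algebra $A^K$ and $A$ are the fixed point algebras of the closed subgroups of $K$. The algebras between $A$ and a crossed product $A\rtimes\Gamma$ are the crossed products by the subgroups of $\Gamma$. For minimal actions of compact groups and outer actions of discrete groups on factors, see M.~Izumi, R.~Longo and S.~Popa \cite{ILP} and H.~Choda \cite{Ch}. For outer actions on simple $C^*$-algebras, the first theorem (with $K$ finite) is due to Izumi \cite{Iz} and the second to J.~Cameron and R.~Smith \cite{CS}.

The composition
\[ A^K\subset A\rtimes\Gamma \]
of the two inclusions depends on the relative position of the actions. For finite groups acting on a ${\rm II}_1$-factor it is the subfactor of D.~Bisch and U.~Haagerup \cite{BH}, which has infinite depth whenever $K$ and $\Gamma$ generate an infinite subgroup of $\Out(A)$. S.~Echterhoff and M.~R{\o}rdam \cite{ER} took up this inclusion for a unital simple $C^*$-algebra $A$, a finite group $K$ and a discrete group $\Gamma$. They considered two problems:
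\begin{itemize}
\item[1)] Decide when all intermediate $C^*$-algebras are simple.
\item[2)] In that case, classify the intermediate $C^*$-algebras.
\end{itemize}
They solved the first: $K$ and $\Gamma$ must intersect trivially in $\Out(A)$. They solved the second when $K$ is abelian and the actions commute. Y.~Suzuki \cite{Su} later proved a Galois type theorem for suitable actions of a semidirect product $K\rtimes\Gamma$, where $K$ may be compact. In both results $\Gamma$ leaves $A^K$ invariant. A similar invariance is present in the recent classification for permutation crossed products by X.~Hu, M.~Ma and R.~Shi \cite{HMS}. As far as we know, problem 2) has remained open for actions in general position.

We solve problem 2) without further assumptions. We also solve its analogue for factors of any type and minimal actions of arbitrary compact groups. Every intermediate algebra has the form
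\[ \Bigl\{\,\sum_{g\in\Lambda}x_gu_g:\ x_{k\la g}=\alpha_k(x_g)\,w(k,g)\ \text{ for }k\in L,\ g\in\Lambda\Bigr\} \]
for exactly one triple $(L,\Lambda,w)$. The subgroups $L\subset K$ and $\Lambda\subset\Gamma$ form a matched pair in $\Out(A)$, the symbol $\la$ denotes the resulting action of $L$ on the set $\Lambda$, and the $w(k,g)$ are unitaries of $A$. No amenability or approximation property of $\Gamma$ is needed.

The equations for $w$ come from G.~I.~Kac's theory of extensions \cite{Ka}. Izumi and H.~Kosaki \cite{IK} used the same cohomology to describe the Bisch--Haagerup subfactors of depth two. For finite groups, the appearance of subgroups and cocycles also agrees with V.~Ostrik's classification of module categories \cite{Os}.

The proof first shows that an intermediate algebra $D$ is invariant under the expectation onto $A$. As in \cite{CS}, this is a statement about bimodules, but here only multiplication by elements of $A^K$ is available. We make the necessary approximations after tensoring with a purely infinite algebra, a device also used in \cite{Su}. Then we construct a representation of $L$ commuting with $D$ and read off the matched pair from its matrix entries.

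\section{Preliminaries}
\subsection{The two settings}\label{setting}
Let $\alpha$ be a continuous action of a compact group $K$ on $A$, and let $\beta$ be an action of a discrete group $\Gamma$ on $A$. Put $N=A^K$. We treat two cases simultaneously.
\begin{itemize}
\item[(C)] $A$ is a unital simple $C^*$-algebra, $K$ is finite and $\alpha$ is outer. $B$ is the reduced crossed product $A\rtimes_r\Gamma$.
\item[(W)] $A$ is a factor with separable predual and $\alpha$ is minimal, that is, faithful with $N'\cap A=\C1$. $B$ is the von Neumann algebra $A\rtimes\Gamma$.
\end{itemize}
For subsets and maps of these algebras, the words closed, dense and continuous refer to the norm topology in case (C) and to the $\sigma$-weak topology in case (W). An intermediate algebra is a closed $*$-algebra $D$ with $N\subset D\subset B$. We always assume
\begin{equation}
\alpha_k\beta_g\ \text{ is outer for all } k\in K \text{ and } g\in\Gamma\setminus\{e\}. \label{star}
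\end{equation}
A minimal action is outer. So in both cases we may regard $K$ and $\Gamma$ as subgroups of $\Out(A)$ with $K\cap\Gamma=\{e\}$.

Let $u_g\in B$ be the unitaries implementing $\beta$, and let $E:B\to A$ be the canonical expectation. An element $x\in B$ is determined by its coefficients $x_g=E(xu_g^*)$. For a subgroup $\Lambda\subset\Gamma$, let $B_\Lambda^0$ be the algebra of finite sums $\sum_{g\in\Lambda}a_gu_g$, and let $B_\Lambda$ be its closure. There is a continuous conditional expectation $B\to B_\Lambda$ which deletes the coefficients outside $\Lambda$. Hence $B_\Lambda$ consists of all $x$ with $x_g=0$ for $g\notin\Lambda$.

For a closed subgroup $L\subset K$ with normalized Haar measure, put
\[ E_L=\int_L\alpha_k\,dk:A\to A^L,\qquad F_L=E_L\circ E,\qquad F=F_K. \]
These are faithful continuous conditional expectations.

\subsection{The action of the compact group}\label{facts}
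We use the following standard facts for closed subgroups $L\subset K$.
\begin{itemize}
\item[(a)] $A\rtimes L$ and its corner $A^L$ are simple in case (C) and factors in case (W). Moreover $(A^L)'\cap A=\C1$.
\item[(b)] $L\mapsto A^L$ is an anti-isomorphism from the lattice of closed subgroups of $K$ onto the lattice of closed $*$-algebras between $N$ and $A$.
\item[(c)] An automorphism of $A$ fixing $A^L$ pointwise belongs to $\alpha(L)$.
\item[(d)] If $z:L\to U(A)$ is continuous and $z_{kl}=\alpha_k(z_l)z_k$, then $\int_L\alpha_k(a)z_k\,dk\neq0$ for some $a\in A$.
\end{itemize}
For (a) see \cite{Ki,Iz} and \cite[Section 6]{Va}. Fact (b) is \cite[Corollary 6.6]{Iz} and \cite[Theorem 3.15]{ILP}.

In case (W), fact (c) is the duality theorem of \cite[Appendix C]{AHKT}: the automorphism commutes with the group $\Ad U(A^L)$, which is ergodic and commutes with $\alpha(L)$. In case (C), the simple ring $A\rtimes L$ is the ring of all right $A^L$-linear maps of $A$. So an automorphism $\theta$ fixing $A^L$ can be written uniquely as $\sum_l c_l\alpha_l$, and $\theta(a)c_l=c_l\alpha_l(a)$ for $a\in A$. The $c_l$ are scalars by (a), and (c) follows.

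For (d), consider the non-zero projections $p=\int\lambda_k\,dk$ and $q=\int z_k^*\lambda_k\,dk$ of $A\rtimes L$. By (a) we have $p(A\rtimes L)q\ne0$. Since $p\lambda_k=p$, there is $a\in A$ with $0\ne paq=p\int\alpha_k(a)z_k\,dk$.

\begin{lem}\label{inter}
Let $\theta$ be an automorphism of $A$, and let $0\ne c\in A$ satisfy $\theta(n)c=cn$ for all $n\in A^L$. Then $c$ is a scalar multiple of a unitary $v$, and $\theta=\Ad v\circ\alpha_l$ for some $l\in L$.
\end{lem}
\begin{proof}
The element $c^*c$ commutes with $A^L$, and $cc^*$ commutes with $\theta(A^L)$. Both are scalars by \ref{facts}(a). Now apply \ref{facts}(c) to $\Ad v^*\circ\theta$.
\end{proof}

It follows that (\ref{star}) is equivalent to $N'\cap B=\C1$. Indeed, if $x\in N'\cap B$, then $\beta_g(n)x_g^*=x_g^*n$ for $n\in N$. The lemma and (\ref{star}) give $x_g=0$ for $g\neq e$, so $x$ is a scalar. Conversely, if $\beta_g=\Ad v\circ\alpha_k$, then $v^*u_g$ commutes with $N$.

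\subsection{Approximation results}\label{tools}
The following results are needed only for Lemma \ref{bimod}.
\begin{itemize}
\item[(a)] (A.~Marrakchi \cite{Ma}.) Let $P\subset M$ be von Neumann algebras with a faithful normal conditional expectation. For every $x\in M$, the $\sigma$-weakly closed convex hull of $\{uxu^*:u\in U(P)\}$ meets $P'\cap M$.
\item[(b)] (A.~Kishimoto \cite[Lemma 3.2]{Ki}.) Given finitely many elements $c$ and outer automorphisms $\theta$ of a unital simple $C^*$-algebra, and given $\delta>0$, there is a positive $h$ of norm one with $\|hc\,\theta(h)\|<\delta$ for all of them.
\item[(c)] (Excision, \cite[Proposition 2.2]{AAP}.) Given a pure state $\omega$ of a $C^*$-algebra, finitely many elements $c$ and $\delta>0$, there is a positive $h$ of norm one with $\|hch-\omega(c)h^2\|<\delta$ for all of them.
\item[(d)] (E.~Kirchberg, see \cite[Theorem 4.1.10]{Ro}.) If $A$ is unital and simple, then $A\otimes\mathcal O_2$ is simple and purely infinite.
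\end{itemize}
In the situation of (d), every non-zero hereditary subalgebra contains a projection equivalent to $1$. So for positive $h\in A\otimes\mathcal O_2$ of norm one there are isometries $s$ with $\|hs-s\|$ arbitrarily small.

\subsection{Matched pairs and connections}
A closed subgroup $L\subset K$ and a subgroup $\Lambda\subset\Gamma$ form a \emph{matched pair} if $L\Lambda=\Lambda L$ in $\Out(A)$. For $k\in L$ and $g\in\Lambda$ there are then unique elements $k\la g\in\Lambda$ and $k\ra g\in L$ with
\[ kg=(k\la g)(k\ra g)\qquad\text{in }\Out(A). \]
By uniqueness, $\la$ is a left action of $L$ on the set $\Lambda$ which fixes $e$, and $\ra$ is a right action of $\Lambda$ on the set $L$. Furthermore $k\la(gh)=(k\la g)\bigl((k\ra g)\la h\bigr)$.

A \emph{connection} for $(L,\Lambda)$ is a map $w:L\times\Lambda\to U(A)$ such that
\begin{align}
\alpha_k\beta_g&=\Ad w(k,g)\circ\beta_{k\la g}\,\alpha_{k\ra g},\label{w1}\\
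w(kl,g)&=\alpha_k(w(l,g))\,w(k,l\la g),\label{w2}\\
w(k,gh)&=w(k,g)\,\beta_{k\la g}\bigl(w(k\ra g,h)\bigr)\label{w3}
\end{align}
for $k,l\in L$ and $g,h\in\Lambda$. We also require, for each $g$, that $k\mapsto k\la g$ be locally constant and $k\mapsto w(k,g)$ continuous. Thus the $L$-orbits in $\Lambda$ are finite. Equations (\ref{w2}) and (\ref{w3}) imply $w(e,g)=w(k,e)=1$.

\section{The Theorem}
\subsection{The algebras $D(L,\Lambda,w)$}\label{model}
Let $w$ be a connection for a matched pair $(L,\Lambda)$. We define the closed subspace
\[ D(L,\Lambda,w)=\{x\in B_\Lambda:\ x_{k\la g}=\alpha_k(x_g)\,w(k,g)\ \text{ for }k\in L,\ g\in\Lambda\} \]
and show that it is an intermediate algebra with a conditional expectation.

By (\ref{w2}), the formula
\[ U_k(au_g)=\alpha_k(a)\,w(k,g)\,u_{k\la g} \]
defines a linear action of $L$ on $B_\Lambda^0$. Its fixed point space is $D^0=D(L,\Lambda,w)\cap B^0_\Lambda$. For $x\in Au_g$ and $y\in B_\Lambda^0$ we have
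\begin{equation}
U_k(xy)=U_k(x)\,U_{k\ra g}(y),\qquad U_k(x)^*=U_{k\ra g}(x^*).\label{mult}
\end{equation}
The first identity follows from (\ref{w1}) and (\ref{w3}). Applied to $u_gu_g^*=1$, it gives the second identity for $x=u_g$. Applied once more to $(au_g)^*=u_g^*a^*$, it gives the second identity in general.

The first identity shows that $U_k(xd)=U_k(x)d$ for $x\in B_\Lambda^0$ and $d\in D^0$. So $D^0$ is an algebra, and it contains $A^L$. Let $d\in D^0$, $l\in L$ and $g\in\Lambda$, and put $k=l\ra g^{-1}$. The second identity gives
\[ U_l\bigl((d_gu_g)^*\bigr)=(d_{k\la g}u_{k\la g})^*. \]
This is the component of $d^*$ in degree $(k\la g)^{-1}=l\la g^{-1}$. Hence $d^*\in D^0$.

Since the orbits are finite, $\cE(x)=\int_LU_k(x)\,dk$ defines a projection of $B_\Lambda^0$ onto $D^0$. It satisfies $\cE(xd)=\cE(x)d$ for $d\in D^0$. For $x,y\in Au_g$, (\ref{mult}) gives $U_k(x)^*U_k(y)=\alpha_{k\ra g}(x^*y)$. Hence $F_L(U_k(x)^*U_k(y))=F_L(x^*y)$ for all $x,y\in B_\Lambda^0$. Integrating over $L$, we obtain
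\begin{equation}
F_L(d'^*xd)=F_L(d'^*\cE(xd))=F_L(d'^*\cE(x)d)\qquad(x\in B_\Lambda^0,\ d,d'\in D^0).\label{orth}
\end{equation}

Represent $A$ faithfully on a Hilbert space $\cK$, normally in case (W). Let $F_L=S^*\sigma(\cdot)S$ be the minimal Stinespring representation of $F_L$ on $B_\Lambda$, and let $p$ be the projection onto the closed span of $\sigma(D^0)S\cK$. Equation (\ref{orth}) says that
\[ p\,\sigma(x)\,p=\sigma(\cE(x))\,p\qquad(x\in B_\Lambda^0). \]
As $F_L$ is faithful, the representation $d\mapsto\sigma(d)p$ of $\overline{D^0}$ is injective. It therefore has closed range and a continuous inverse. So $\cE$ extends to a continuous conditional expectation of $B_\Lambda$ onto $\overline{D^0}$. This extension is faithful, because $F_L\circ\cE=F_L$.

For an $L$-orbit $O\subset\Lambda$ put $x^O=\sum_{g\in O}x_gu_g$. The identity $\cE(x)^O=\cE(x^O)$ holds on $B_\Lambda^0$, hence on $B_\Lambda$. If $x\in D(L,\Lambda,w)$, then every $x^O$ lies in $D^0$, and so $\cE(x)=x$. We conclude that
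\[ D(L,\Lambda,w)=\overline{D^0}=\cE(B_\Lambda). \]

Both subgroups can be recovered from $D=D(L,\Lambda,w)$:
\begin{equation}
D\cap A=A^L,\qquad \Lambda=\{g\in\Gamma:\ x_g\ne0\text{ for some }x\in D\}.\label{recover}
\end{equation}
The first equality is clear. For the second, let $g\in\Lambda$. Its stabilizer $L_g$ is open in $L$, and $\cE(au_g)_g$ is a positive multiple of $\int_{L_g}\alpha_k(a)w(k,g)\,dk$. By \ref{facts}(d), this is non-zero for some $a$.

Our main result is that there are no other intermediate algebras.

\begin{thm}\label{main}
Suppose that {\rm(C)} or {\rm(W)} holds, together with the irreducibility condition {\rm(\ref{star})}. Then
\[ (L,\Lambda,w)\longmapsto D(L,\Lambda,w) \]
is a bijection from the set of matched pairs with a connection onto the set of intermediate algebras of $A^K\subset B$. We have $D(L,\Lambda,w)\subset D(L',\Lambda',w')$ if and only if
\[ L'\subset L,\qquad\Lambda\subset\Lambda',\qquad w=w'\ \text{ on }L'\times\Lambda. \]
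Every intermediate algebra is the range of a faithful conditional expectation on $B$, normal in case {\rm(W)}.
\end{thm}

\subsection{Remarks}
(1) Two connections for the same pair differ by a scalar function. So the connections, if there are any, form a torsor over the group $Z(L,\Lambda)$ of continuous functions $c:L\times\Lambda\to\T$ with
\[ c(kl,g)=c(l,g)\,c(k,l\la g),\qquad c(k,gh)=c(k,g)\,c(k\ra g,h). \]
If $G=L\Lambda$ is finite, this group is computed by Kac's exact sequence \cite{Ka}
\[ 0\to\widehat G\to\widehat L\times\widehat\Lambda\to Z(L,\Lambda)\to H^2(G,\T)\to H^2(L,\T)\times H^2(\Lambda,\T), \]
where $\widehat G=\Hom(G,\T)$. If $\Lambda$ or $L$ is trivial, the only connection is $w=1$, and we get $A^L$ or $B_\Lambda$. These are all the intermediate algebras when $K$ and $\Gamma$ generate their free product in $\Out(A)$.

\medskip\noindent
(2) Suppose that $\alpha$ and $\beta$ commute. Then every pair $(L,\Lambda)$ is matched, and its connections are the continuous bicharacters $w:L\times\Lambda\to\T$. The algebra $D(L,\Lambda,w)$ is the closed span of the elements $au_g$ with $g\in\Lambda$ and $\alpha_k(a)=\overline{w(k,g)}\,a$ for $k\in L$. For finite abelian $K$, these triples correspond to the subgroups of $\widehat K\times\Gamma$, and we recover the classification in \cite{ER}.

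\medskip\noindent
(3) Neither subgroup has to normalize the other. Take an outer action of the alternating group $\mathfrak A_5$, and let $K=\mathfrak A_4$ and $\Gamma=\Z_5$. Then $w=1$ is a connection for every matched pair. There are ten pairs with trivial $\Lambda$. For $\Lambda=\Z_5$ the group $L\Lambda$ is $\Z_5$, the dihedral group of order $10$, or $\mathfrak A_5$. The sequence in (1) gives $1$, $5$ and $15$ connections respectively, since $H^2(\mathfrak A_5,\T)$ restricts injectively to $\mathfrak A_4$. So there are exactly $31$ intermediate algebras, counting $N$ and $B$.

\medskip\noindent
(4) The main examples in \cite{ER} come from the outer action of $SL_2(\Z)$ on an irrational rotation algebra $A_\theta$. Let $K$ and $\Gamma$ be non-trivial finite subgroups with $K\cap\Gamma=\{1\}$. The finite subgroups of $SL_2(\Z)$ are cyclic of order $1,2,3,4$ or $6$, and $-1$ is the only involution. So two non-trivial subgroups $L\subset K$ and $\Lambda\subset\Gamma$ are matched exactly when their orders are $2$ and $3$, in either order. By (2), the connection is then unique.

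Hence, apart from the algebras $A_\theta^L$ and $A_\theta\rtimes\Lambda$, there is exactly one intermediate algebra if $|K||\Gamma|$ is even, and none otherwise. The additional algebra is $A_\theta^L\rtimes\Lambda$, a corner of $A_\theta\rtimes\Z_6$. Crossed products of $A_\theta$ by non-trivial finite subgroups of $SL_2(\Z)$ are AF \cite{ELPW}. Therefore $A_\theta$ is the only intermediate algebra which is not AF.

\medskip\noindent
(5) In case (C) the proof of Lemma \ref{bimod} uses the finiteness of $K$. We make no claim about infinite compact groups acting on $C^*$-algebras.

\section{The Proof of the Theorem}
We begin with a property of $N$-bimodules. The algebra $N$ acts diagonally on $B^m$ from both sides, and $F$ is applied to each coordinate.

\begin{lem}\label{bimod}
Every closed $N$-subbimodule $Y\subset B^m$ satisfies $F(Y)\subset Y$.
\end{lem}
\begin{proof}
Put $Y_0=Y\cap\C^m$. A linear functional $\xi$ on $\C^m$ extends to an $N$-bimodule map $\xi:B^m\to B$. It suffices to show that $F(\xi(Y))=0$ whenever $\xi(Y_0)=0$, for then $F(Y)\subset N\otimes Y_0\subset Y$. So we assume $F(\xi(Y))\neq0$ and construct $v\in Y_0$ with $\xi(v)=1$.

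Let $Q=\mathcal O_2$ in case (C), and let $Q$ be a type III factor with separable predual in case (W). We form spatial tensor products and extend all maps by the identity on $Q$. The closed span $\widetilde Y$ of $Y\otimes Q$ is an $(N\otimes Q)$-bimodule. It is enough to find $v\in\widetilde Y\cap\C^m$ with $\xi(v)=1$, since the slice map of a continuous state of $Q$ sends $\widetilde Y$ into $Y$ and fixes $v$.

\smallskip
\emph{Case} (W). The type III factor $N\otimes Q$ is algebraically simple, and $F(\xi(\widetilde Y))$ is a non-zero ideal in it. So there is $y\in\widetilde Y$ with $F(\xi(y))=1$. The diagonal inclusion $N\otimes Q\subset(B\otimes Q)^m$ has a faithful normal expectation. Its relative commutant is $\C^m$, because $N'\cap B=\C1$. By \ref{tools}(a), the closed convex hull of the elements $uyu^*$, $u\in U(N\otimes Q)$, contains some $v\in\C^m$. This hull lies in $\widetilde Y$, and $F\circ\xi$ equals $1$ on it.

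\smallskip
\emph{Case} (C). Here $N$ itself is algebraically simple, so there is $y\in Y$ with $F(\xi(y))=1$. Let $0<\varepsilon<1$. Choose $y'\in(B_\Gamma^0)^m$ with $\|y-y'\|<\varepsilon$, supported on a finite set $\Phi\subset\Gamma$ containing $e$. Let $\mathcal F\subset A$ be a finite $\alpha$-invariant set containing $1$ and the coefficients of $y'$. Let $\Theta$ be the finite set of automorphisms
\[ \alpha_k^{-1}\beta_g\alpha_l\qquad(k,l\in K,\ g\in\Phi,\ \text{with }g\ne e\text{ or }k\ne l). \]
They are all outer.

Let $\delta>0$. By \ref{tools}(b) and (d), there is an isometry $s_1\in A\otimes Q$ with $\|s_1^*c\,\theta(s_1)\|<\delta$ for $c\in\mathcal F$ and $\theta\in\Theta$. By \ref{tools}(c) and (d), there is an isometry $s_2$ such that each $s_2^*(s_1^*cs_1)s_2$ is within $\delta$ of a scalar. So $s=s_1s_2$ satisfies
\[ \|s^*c\,\theta(s)\|<\delta,\qquad\operatorname{dist}(s^*cs,\C1)<\delta\qquad(c\in\mathcal F,\ \theta\in\Theta). \]
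Put $t=|K|^{-1/2}\sum_k\alpha_k(s)\in N\otimes Q$. For $a\in\mathcal F$ and $g\in\Phi$ we have
\[ t^*au_gt=\frac1{|K|}\sum_{k,l\in K}\alpha_k\Bigl(s^*\,\alpha_k^{-1}(a)\,(\alpha_k^{-1}\beta_g\alpha_l)(s)\Bigr)u_g. \]
Each term of the sum is within $\delta$ of a scalar. For small $\delta$ we therefore get $\|t^*t-1\|<\varepsilon$ and $\operatorname{dist}(t^*y't,\C^m)<\varepsilon$. Hence $\operatorname{dist}(t^*yt,\C^m)<3\varepsilon$.

Now let $\varepsilon\to0$. The elements $t^*yt\in\widetilde Y$ are bounded, so a subsequence converges to some $v\in\widetilde Y\cap\C^m$. Since $F(\xi(t^*yt))=t^*t$, we have $\xi(v)=1$.
\end{proof}

We now fix an intermediate algebra $D$.

\begin{lem}\label{square}
There is a closed subgroup $L\subset K$ with $E(D)=D\cap A=A^L$.
\end{lem}
\begin{proof}
By \ref{facts}(b), it suffices to show that $a=E(x)$ lies in $D$ for every $x\in D$. Let $\pi:K\to U(m)$ be an irreducible representation, and put
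\[ a_{ji}=\int_K\overline{\pi_{ji}(k)}\,\alpha_k(a)\,dk. \]
By the Peter--Weyl theorem, $a$ is in the closed span of the elements $\sum_ia_{ii}$, as $\pi$ varies. We show that $\sum_ia_{ii}\in D$.

Let $A_\pi$ be the $N$-bimodule of rows $v\in A^m$ with $\alpha_k(v)=v\pi(k)$ for all $k$. Each row $(a_{1i},\dots,a_{mi})$ belongs to $A_\pi$, so we may assume $A_\pi\neq0$. The set
\[ Y=\Bigl\{y\in B^m:\ \sum_iv_iy_i\in D\ \text{ for all }v\in A_\pi\Bigr\} \]
is a closed $N$-bimodule. For $v,v'\in A_\pi$ we have $\sum_iv_iv_i'^*\in N$, so $(v_i'^*x)_i\in Y$. Lemma \ref{bimod} yields
\[ \sum_{i,j}v_iv_j'^*\,a_{ji}=\sum_iv_i\,F(v_i'^*x)\in D. \]

Let $Z\subset B^{m\times m}$ be the closed span of the matrices $(v_iv_j'^*)_{i,j}$ with $v,v'\in A_\pi$. It is an $N$-bimodule, and we have just shown that $\sum_{i,j}z_{ij}a_{ji}\in D$ for all $z\in Z$. For $0\ne v\in A_\pi$, the orthogonality relations give $F(v_iv_j^*)=\delta_{ij}\,n$ with $n=\frac1m\sum_pv_pv_p^*\ne0$. By Lemma \ref{bimod}, $Z$ contains $n$ times the identity matrix. As $N$ has no non-trivial closed ideals, $Z$ contains the identity matrix. Hence $\sum_ia_{ii}\in D$.
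\end{proof}

\begin{lem}\label{support}
The set $\Lambda=\{g\in\Gamma:x_g\ne0\text{ for some }x\in D\}$ is a subgroup of $\Gamma$. The linear spans of $AD$ and of $DA$ are dense in $B_\Lambda$.
\end{lem}
\begin{proof}
Let $X$ be the closed span of $AD$. Its elements have no coefficients outside $\Lambda$. Let $g\in\Lambda$, and choose $x\in D$ with $x_g\ne0$. The closed $N$-bimodule $u_g^*X$ contains $u_g^*x_g^*x$, and
\[ F(u_g^*x_g^*x)=E_K\bigl(\beta_g^{-1}(x_g^*x_g)\bigr)\ne0. \]
By Lemma \ref{bimod}, the closed ideal $u_g^*X\cap N$ of $N$ is non-zero. It therefore contains $1$, so $u_g\in X$.

Since $XD\subset X$, it follows that $u_gD\subset X$, and so $g\Lambda\subset\Lambda$. Since $D=D^*$, we also have $\Lambda^{-1}=\Lambda$. Thus $\Lambda$ is a subgroup and $X=B_\Lambda$. Taking adjoints gives the statement for $DA$.
\end{proof}

\begin{lem}\label{conn}
The subgroups $L$ and $\Lambda$ form a matched pair, and there is a connection $w$ with $D\subset D(L,\Lambda,w)$.
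\end{lem}
\begin{proof}
Represent $A$ faithfully on a Hilbert space $\cK$, normally in case (W), in such a way that $\alpha_k=\Ad W_k$ for a strongly continuous unitary representation $W$ of $K$. Let $B_\Lambda$ act on $\ell^2(\Lambda,\cK)$ by the regular representation, and let $r:\ell^2(\Lambda,\cK)\to\cK$ be evaluation at $e$. For $a\in A$ and $x\in B_\Lambda$ we have
\[ ra=ar,\qquad rxu_h^*r^*=x_h,\qquad\sum_{h\in\Lambda}u_h^*r^*ru_h=1, \]
where the sum converges strongly.

By Lemma \ref{support}, the vectors $dr^*\eta$ with $d\in D$ and $\eta\in\cK$ are total. Their inner products are
\[ \langle dr^*\eta,\,d'r^*\eta'\rangle=\langle E(d'^*d)\eta,\,\eta'\rangle. \]
By Lemma \ref{square}, $E(d'^*d)$ commutes with $W_k$ for $k\in L$. Hence
\[ V_k(dr^*\eta)=dr^*W_k\eta \]
defines a strongly continuous unitary representation $V$ of $L$. It commutes with $D$ and satisfies $W_krV_k^*=r$.

For $k\in L$ and $h\in\Lambda$, consider the continuous linear map
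\[ T_{k,h}:B_\Lambda\to B(\cK),\qquad T_{k,h}(x)=W_k\,r\,x\,V_k^*\,u_h^*\,r^*. \]
It satisfies
\begin{equation}
T_{k,h}(ad)=\alpha_k(a)\,d_h\qquad(a\in A,\ d\in D).\label{T}
\end{equation}
By Lemma \ref{support}, it therefore takes values in $A$. Since $V_k$ commutes with $A^L\subset D$, we also have
\[ T_{k,h}(axn)=\alpha_k(a)\,T_{k,h}(x)\,\beta_h(n)\qquad(a\in A,\ n\in A^L). \]

Fix $k\in L$ and $g\in\Lambda$, and put $c_h=T_{k,h}(u_g)$. The relation $\beta_g(n)u_g=u_gn$ gives
\[ \alpha_k\beta_g(n)\,c_h=c_h\,\beta_h(n)\qquad(n\in A^L). \]
Suppose $c_h\ne0$, and apply Lemma \ref{inter} to $\beta_h^{-1}\alpha_k\beta_g$ and $\beta_h^{-1}(c_h)$. It shows that $c_h$ is a multiple of a unitary $v$ with $\alpha_k\beta_g=\Ad v\circ\beta_h\alpha_l$ for some $l\in L$. Thus $kg=hl$ in $\Out(A)$. As $K\cap\Gamma=\{e\}$, this happens for at most one $h$.

On the other hand, $W_kru_gV_k^*=\sum_hc_h\,r\,u_h$ is a coisometry, so $\sum_hc_hc_h^*=1$. Hence exactly one $c_h$ is non-zero, and it is unitary. We call it $w(k,g)$. We have shown that $L\Lambda\subset\Lambda L$, and taking inverses gives equality. So $(L,\Lambda)$ is matched, (\ref{w1}) holds, and
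\begin{equation}
W_k\,r\,u_g\,V_k^*=w(k,g)\,r\,u_{k\la g}.\label{key}
\end{equation}

The bounded function $k\mapsto T_{k,h}(u_g)$ is weakly continuous, and it is non-zero exactly where $k\la g=h$. This gives both continuity requirements for a connection. Applying (\ref{key}) twice gives (\ref{w2}), since $V$ and $W$ are representations.

To prove (\ref{w3}), write $g'=k\la g$ and $l=k\ra g$. For $a\in A$ and $d\in D$, equations (\ref{key}) and (\ref{w1}) give
\[ W_k\,r\,u_g\,ad\,V_k^*=\alpha_k\beta_g(a)\,w(k,g)\,r\,u_{g'}d=w(k,g)\,\beta_{g'}\alpha_l(a)\,r\,u_{g'}d. \]
Multiply on the right by $u_{g'h'}^*r^*$, where $h'\in\Lambda$, and use (\ref{T}). For $y=ad$ we obtain
\[ T_{k,g'h'}(u_gy)=w(k,g)\,\beta_{g'}\bigl(T_{l,h'}(y)\bigr). \]
Both sides are linear and continuous in $y$, so this holds for all $y\in B_\Lambda$. For $y=u_h$ and $h'=l\la h$ it is equation (\ref{w3}). Thus $w$ is a connection.

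Finally, (\ref{key}) shows that $T_{k,k\la g}(x)=\alpha_k(x_g)\,w(k,g)$ for $x\in B_\Lambda^0$, hence for all $x\in B_\Lambda$. For $x\in D$ the left side equals $x_{k\la g}$ by (\ref{T}). So $D\subset D(L,\Lambda,w)$.
\end{proof}

Let $\cE:B_\Lambda\to D(L,\Lambda,w)$ be the expectation constructed in Section \ref{model}. For $a\in A$ and $d\in D$, Lemmas \ref{square} and \ref{conn} give
\[ \cE(ad)=\cE(a)\,d=E_L(a)\,d\in D. \]
By Lemma \ref{support} and the continuity of $\cE$, we get $D(L,\Lambda,w)=\cE(B_\Lambda)\subset D$. Hence $D=D(L,\Lambda,w)$, and the map in Theorem \ref{main} is surjective. Composing $\cE$ with the expectation $B\to B_\Lambda$ gives a faithful continuous expectation of $B$ onto $D$.

It remains to prove the criterion for inclusion, which also implies injectivity. Suppose $D(L,\Lambda,w)\subset D(L',\Lambda',w')$. By (\ref{recover}) and \ref{facts}(b), we have $L'\subset L$ and $\Lambda\subset\Lambda'$. Let $k\in L'$ and $g\in\Lambda$. The elements $k\la g$ and $k\ra g$ are the same for both pairs, so $w(k,g)$ and $w'(k,g)$ differ by a scalar. Choose $x\in D(L,\Lambda,w)$ with $x_g\ne0$. Then
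\[ \alpha_k(x_g)\,w(k,g)=x_{k\la g}=\alpha_k(x_g)\,w'(k,g), \]
so the scalar is $1$.

Conversely, assume the three conditions of the theorem, and let $x\in D(L,\Lambda,w)$, $k\in L'$ and $g\in\Lambda'$. If $g\in\Lambda$, then $x_{k\la g}=\alpha_k(x_g)w'(k,g)$ by assumption. If $g\notin\Lambda$, then $k\la g\notin\Lambda$, because $\Lambda$ is invariant under $L'$, and both sides vanish. So $x\in D(L',\Lambda',w')$. This proves Theorem \ref{main}.

\end{document}
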